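# Three Blocks and One Prime: A Short Proof of Tight Bounds for Counting on Small Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *graph parameter* $\Phi$ assigns a rational number to each isomorphism type of graph. The problem $\#\mathrm{IndSub}(\Phi)$ asks for the sum of $\Phi$ over the $k$-vertex induced subgraphs of an $n$-vertex graph. Döring, Marx, and Wellnitz [SODA 2025] proved that this problem and its colored variant are #W[1]-hard, and need time $n^{\Omega(k)}$ under ETH, whenever $\Phi$ is nontrivial, edge-monotone, and of finite codomain. We give a short, self-contained proof in two steps.

1. An induction on bandwidth finds a biclique of linear size on which an alternating sum of $\Phi$ is nonzero.
2. Inclusion–exclusion over this biclique counts cliques.

The proof also gives more: the tight bound holds with an absolute constant even if $\Phi$ takes values in $\{0,\dots,\lfloor k/6\rfloor\}$ on $k$-vertex graphs. This range is optimal up to the factor $6$.

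## 1 Introduction

Many statistics of a large network are sums over its small pieces. For a graph parameter $\Phi$, a graph $G$ on $n$ vertices, and an integer $k$, the basic such sum is

$$\#\mathrm{IndSub}((\Phi,k)\to G):=\sum_{X\subseteq V(G),\ |X|=k}\Phi(G[X]).$$

Evaluating it is the problem $\#\mathrm{IndSub}(\Phi)$. In the colored variant $\#\text{cp-IndSub}(\Phi)$, the vertices come in $k$ classes and $X$ must pick one vertex from each. Brute force inspects up to $n^k$ sets, and one would like to know when the exponent can be made much smaller.

Döring, Marx, and Wellnitz [DMW25] settled this for parameters of finite codomain that are *edge-monotone*, meaning that deleting an edge never decreases the value. The purpose of this paper is a simpler proof of their theorem.

**Finite Codomain.** Call $\Phi$ *nontrivial on $k$* if it takes two different values on $k$-vertex graphs, and *nontrivial* if this happens for infinitely many $k$.

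**Main Theorem 1** ([DMW25]). *Let $\Phi$ be an edge-monotone graph parameter with finite codomain.*

- *If $\Phi$ is nontrivial, then $\#\mathrm{IndSub}(\Phi)$ and $\#\text{cp-IndSub}(\Phi)$ are #W[1]-hard.*
- *Assume ETH. For each $c$ there is a $\delta_c>0$ with the following property. If $\Phi$ has codomain $\{0,\dots,c\}$ and is nontrivial on $k$, then neither problem, restricted to this $k$, has an $O(n^{\delta_ck})$-time algorithm that reads its whole input.*

**Growing Codomain.** We deduce Main Theorem 1 from a stronger statement, which takes no extra work. Call $k$ *admissible* for $\Phi$ if $\Phi$ is nontrivial on $k$ and maps all $k$-vertex graphs into $\{0,\dots,\lfloor k/6\rfloor\}$.

**Main Theorem 2.** *Let $\Phi$ be an edge-monotone graph parameter.*

- *If infinitely many $k$ are admissible, then $\#\mathrm{IndSub}(\Phi)$ and $\#\text{cp-IndSub}(\Phi)$ are #W[1]-hard.*
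- *Assume ETH. There is an absolute constant $\delta>0$ such that neither problem, restricted to any one admissible $k$, has an $O(n^{\delta k})$-time algorithm that reads its whole input.*

For integer values between $0$ and $(1-\varepsilon)k^{1/a}$, where $a\ge2$, the exponent obtained in [DMW25] is $\Omega(k^{1-1/a})$. Since $\sqrt k\le k/6$ for $k\ge36$, Main Theorem 2 improves this to $\Omega(k)$. One cannot replace $k/6$ by $k$. As noted in [DMW25], the number of isolated vertices is an easy edge-monotone parameter: its sum is $\sum_v\binom{n-1-\deg v}{k-1}$.

**Modular Counting.** The same two steps show hardness modulo a fixed prime (Section 5).

### 1.1 Prior Work

We list the closest results, roughly in historical order.

(a) Rivest and Vuillemin [RV76] proved that nontrivial monotone properties of $k$-vertex graphs need $\Omega(k^2)$ queries. They count orbits modulo a prime along a chain of disjoint unions of cliques whose sizes are powers of two. A case distinction then reaches the other values of $k$. Dodis and Khanna [DK99] turned this into a bound on polynomial degree.

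(b) Jerrum and Meeks [JM15] introduced $\#\mathrm{IndSub}(\Phi)$ for graph properties, that is, for parameters with codomain $\{0,1\}$.

(c) Dörfler, Roth, Schmitt, and Wellnitz [DRSW22] derived hardness from a nonzero *alternating enumerator* on bicliques of prime-power size.

(d) Döring, Marx, and Wellnitz proved #W[1]-hardness for edge-monotone properties [DMW24], and later Main Theorem 1 [DMW25]. For prime powers $k$ they analyze the fixed points of Sylow subgroups. For other $k$ they prove a dichotomy between "concentrated" and "reducible" parameters, and the second case needs a further reduction.

(e) Curticapean and Neuen [CN25] independently obtained the tight bound for properties by adapting (a). Theirs is the simplest earlier route we know. They find bicliques with sides larger than $k/4$, or larger than $k/p^2$ modulo $p$. They pass from properties to parameters by polynomial interpolation, which yields a dense pattern, and dense patterns are hard under ETH by [CDNW25]. Their #W[1]-hardness result covers any image of size $o(k)$, whatever the values, so it is incomparable with Main Theorem 2.

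(f) Curticapean and Liu [CL26] treated symmetry-based properties by reducing directly from cliques, after freezing all edges outside a "clique scaffold".

### 1.2 Technical Overview

**From Bicliques to Hardness.** Freeze all vertex pairs of a $k$-vertex graph except those between two sets $A$ and $B$ of size $q$. If the alternating sum of $\Phi$ over the free pairs is nonzero, one identity recovers the number of $q$-cliques in any graph (Section 3). This condenses the chain of reductions in [DRSW22], in the direct style of [CL26].

**Finding the Biclique.** Take a prime $q$ between $k/6$ and $k/3$, and cut the vertices into $m\ge3$ blocks of size $q$ and a remainder. If all alternating sums vanish, then in a graph that is invariant under rotating each block, joining two blocks does not change $\Phi$.

Now deal the vertices of a graph of bandwidth $t$ to the blocks in turn. Inside each block, the bandwidth drops to $\lfloor t/m\rfloor$. Making the blocks rotation-invariant at most doubles it. Since $2\lfloor t/m\rfloor<t$, induction leads from the complete graph on the blocks down to the edgeless one. One more join takes care of the remainder.

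**What Is New.** The orbit count in Claim 4.2 and the final join, which turns isolated vertices into universal ones, both go back to [RV76]. The graphs we place on the blocks are special difference graphs in the sense of [DMW24].

Our contribution is the bandwidth induction in Claim 4.3. It works for blocks of any size, so a single large prime replaces the tower of prime powers, and all $k$ are treated alike. That prime also exceeds every value of $\Phi$, so parameters are no harder to handle than properties. Sylow subgroups, case distinctions, interpolation, and hardness theorems for pattern counting all become unnecessary.

## 2 Preliminaries

**Graphs and Parameters.** Graphs are finite and simple. We write $K_k$ and $\mathrm{IS}_k$ for the complete and the edgeless graph on $k$ vertices. A vertex is *universal* if it is adjacent to all others. For disjoint vertex sets $A$ and $B$, we regard $A\times B$ as a set of possible edges, and $F+S$ denotes $F$ with the edges in $S$ added. As in [DMW25], graph parameters are computable, rational-valued, and invariant under isomorphism.

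**The Colored Problem.** An instance of $\#\text{cp-IndSub}(\Phi)$ consists of a $k$-vertex graph $H$, a graph $G$, and a homomorphism $G\to H$, whose fibers are the *color classes*. A set is *colorful* if it has exactly one vertex in each class. The output, which we denote by $\mathrm{cp}(G)$, is the sum of $\Phi(G[X])$ over all colorful $X$. We need only $H=K_k$, for which any partition into $k$ independent sets is a valid coloring.

**Complexity.** A problem is #W[1]-hard if counting $\ell$-cliques, with parameter $\ell$, has a parameterized Turing reduction to it. The Exponential-Time Hypothesis (ETH) says that for some $\varepsilon>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\varepsilon N})$. The variant rETH says the same for bounded-error randomized algorithms.

We use Bertrand's postulate, which gives a prime in $(x,2x]$ for every real $x\ge1$, and the standard lower bound for cliques [CHKX06]. Appendix A recalls the proof of the latter.

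**Fact 2.1.** *Under ETH, there is an $\alpha\in(0,1]$ such that for no fixed $\ell\ge2/\alpha$ can $\ell$-cliques be counted in time $O(n^{\alpha\ell})$. Under rETH, the same holds for counting modulo any prime, with $\alpha$ independent of the prime.*

## 3 Reduction from Counting Cliques

The reduction works for every graph parameter $\Phi$, given the following object.

**Definition 3.1.** A *$q$-scaffold on $k$ vertices* consists of a $k$-vertex graph $F$ and disjoint sets $A,B\subseteq V(F)$ of size $q$ with no edge between them. Its *weight* is

$$w:=\sum_{S\subseteq A\times B}(-1)^{|S|}\,\Phi(F+S).$$

**Lemma 3.2.** *Suppose we are given a $q$-scaffold on $k$ vertices of weight $w$, an integer $1\le\ell\le q$, and an $n$-vertex graph $G$. Then $w$ times the number of $\ell$-cliques of $G$ is a sum, with explicit signs, of at most $2^{q^2+k}$ values $\#\mathrm{IndSub}((\Phi,k)\to G')$. Each $G'$ has at most $kn$ vertices and can be built in time $O(k^2n^2)$. The same holds with values $\mathrm{cp}(G')$ of $K_k$-colored graphs.*

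*Proof.* Let $V(G)=\{1,\dots,n\}$, $A=\{a_1,\dots,a_q\}$, and $B=\{b_1,\dots,b_q\}$. Create a color class $V_u$ for each $u\in V(F)$: set $V_u:=\{u\}\times V(G)$ if $u\in\{a_1,\dots,a_\ell,b_1,\dots,b_\ell\}$, and $V_u:=\{(u,1)\}$ otherwise. Call $(a_i,x)$ and $(b_j,y)$ *compatible* if they meet both of these conditions:

- if $i=j\le\ell$, then $x=y$;
- if $i<j\le\ell$, then $x<y$ and $xy\in E(G)$.

For $S\subseteq A\times B$, define a graph $G_S$ on the union of the classes. For each $uv\in E(F)$, join all of $V_u$ to all of $V_v$. For each $uv\in S$, join the compatible pairs between $V_u$ and $V_v$.

For a colorful set $X$, let $T(X)\subseteq A\times B$ consist of the pairs whose two representatives in $X$ are compatible. Then $G_S[X]\cong F+(S\cap T(X))$, so

$$\sum_{S\subseteq A\times B}(-1)^{|S|}\,\mathrm{cp}(G_S)=\sum_{X\text{ colorful}}\ \sum_{S\subseteq A\times B}(-1)^{|S|}\,\Phi\bigl(F+(S\cap T(X))\bigr).\tag{1}$$

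If some $e\in A\times B$ lies outside $T(X)$, the inner sum is zero, because toggling $e$ in $S$ changes only the sign. If $T(X)=A\times B$, the inner sum is $w$. The latter happens exactly when there is a clique $x_1<\dots<x_\ell$ of $G$ such that $X$ contains $(a_i,x_i)$ and $(b_i,x_i)$ for all $i\le\ell$. Each clique gives exactly one such $X$. Hence (1) equals $w$ times the number of $\ell$-cliques, which proves the colored statement.

To remove the colors, substitute

$$\mathrm{cp}(G_S)=\sum_{J\subseteq V(F)}(-1)^{|J|}\,\#\mathrm{IndSub}\Bigl((\Phi,k)\to G_S-\bigcup_{u\in J}V_u\Bigr).$$

This identity holds because a $k$-set contributes to the term of $J$ exactly when it misses all colors in $J$. Its contributions therefore cancel unless it misses no color, that is, unless it is colorful. ∎

## 4 Hardness for Edge-Monotone Graph Parameters

### 4.1 Finding a Large Scaffold of Nonzero Weight

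The main theorems use only the case $q=p$ of the next result. Higher powers serve Section 5.

**Theorem 4.1.** *Let $q>1$ be a power of a prime $p$, and let $k\ge3q$. Suppose that $\Phi$ is edge-monotone, is nontrivial on $k$, and maps $k$-vertex graphs into $\{0,\dots,p-1\}$. Then some $q$-scaffold on $k$ vertices has weight not divisible by $p$.*

*Proof.* Suppose that $p$ divides the weight of every such scaffold. We show that $\Phi(\mathrm{IS}_k)=\Phi(K_k)$. By monotonicity, $\Phi$ is then constant on $k$-vertex graphs, a contradiction.

Write $k=mq+r$ with $m\ge3$ and $0\le r<q$. As vertex set, take $W:=\{0,\dots,mq-1\}$ together with a set $R$ of $r$ further vertices. The *blocks* are the $m$ residue classes of $W$ modulo $m$. Arrange each block as a cycle $i,\,i+m,\,\dots,\,i+(q-1)m$. The *rotation* of a block moves its vertices one step along this cycle and fixes all other vertices. A graph on $W\cup R$ is *symmetric* if each of the $m$ rotations is an automorphism.

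**Claim 4.2.** *Let $F$ be symmetric, and let $A$ and $B$ be distinct blocks with no edge between them. Then $F+(A\times B)$ is symmetric and $\Phi(F+(A\times B))=\Phi(F)$.*

*Proof.* Every rotation preserves $A\times B$, which gives symmetry. The rotations of $A$ and $B$ generate a group of order $q^2$ that acts on the subsets $S\subseteq A\times B$. Since they are automorphisms of $F$, the term $(-1)^{|S|}\Phi(F+S)$ is constant on each orbit. The group is transitive on $A\times B$, so it fixes only the subsets $\varnothing$ and $A\times B$. All other orbits have size divisible by $p$. As $(-1)^{q^2}\equiv-1\pmod p$, also for $p=2$, the weight of $(F,A,B)$ satisfies

$$0\equiv w\equiv\Phi(F)-\Phi(F+(A\times B))\pmod p.$$

Both values lie in $\{0,\dots,p-1\}$, so they are equal. ◁

For a graph $Y$ on $W$, obtain $Y^-$ by adding the vertices of $R$ as isolated vertices, and $Y^+$ by adding them as universal vertices.

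**Claim 4.3.** *Neither $\Phi(Y^-)$ nor $\Phi(Y^+)$ depends on $Y$.*

*Proof.* Fix a sign $\sigma$ and put $f(Y):=\Phi(Y^\sigma)$. Then $f$ is edge-monotone and invariant under isomorphism. Let $P_t$ be the graph on $W$ in which $u$ and $v$ are adjacent when $0<|u-v|\le t$. Since $P_0$ is edgeless and $P_{mq-1}$ is complete, it suffices to show that $f(P_t)\ge f(P_{t-1})$ for all $t\ge1$.

Put $d:=\lfloor t/m\rfloor$. Let $C$ be the graph on $W$ that joins two distinct vertices when they lie in the same block, at most $d$ steps apart on its cycle. Let $D$ be $C$ together with all edges between different blocks.

1. *We have $f(P_t)\ge f(D)$.* An edge of $P_t$ inside a block has $|u-v|=jm\le t$ for some integer $j$. Its ends are thus at most $j\le d$ steps apart. Hence $P_t$ is a subgraph of $D$.

2. *We have $f(D)=f(C)$.* The graph $C^\sigma$ is symmetric, so we can apply Claim 4.2 to each pair of blocks in turn.

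3. *We have $f(C)\ge f(P_{t-1})$.* List $W$ block by block, writing a block with cycle $v_0,\dots,v_{q-1}$ in the folded order
$$v_0,\ v_{q-1},\ v_1,\ v_{q-2},\ v_2,\ \dots$$
One step on a cycle moves at most two places in this list. So the ends of any edge of $C$ are at most $2d\le2t/3<t$ places apart. Hence $C$ is isomorphic to a spanning subgraph of $P_{t-1}$. ◁

It remains to compare the two signs. Take distinct blocks $A$ and $B$. Let $F$ be the symmetric graph in which the vertices of $A$ are isolated and all other vertices form a clique. As $F$ has $q>r$ isolated vertices, it is isomorphic to some $Y^-$. In $F+(A\times B)$, the $q>r$ vertices of $B$ are universal, so this graph is isomorphic to some $Z^+$. Also, $\mathrm{IS}_k$ has the first form and $K_k$ has the second. The two claims now give

$$\Phi(\mathrm{IS}_k)=\Phi(F)=\Phi(F+(A\times B))=\Phi(K_k).\qquad∎$$

### 4.2 Proofs of the Main Theorems

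*Proof of Main Theorem 2.* Let $k$ be admissible. Nontriviality forces $k\ge6$, so there is a prime $p$ with $k/6<p\le k/3$. Theorem 4.1 with $q=p$ gives a $p$-scaffold on $k$ vertices of weight $w\ne0$.

For #W[1]-hardness, let $(G,\ell)$ be an instance of counting cliques. Find the least admissible $k\ge6\ell$, and such a scaffold for it, by exhaustive search. This is possible because $\Phi$ is computable, and the time needed depends only on $\ell$. Since $p>\ell$, we can apply Lemma 3.2 and divide by $w$. All queries have parameter $k$, so this is a parameterized Turing reduction to either problem.

For the lower bound, put $\delta:=\alpha/12$ with $\alpha$ from Fact 2.1. Suppose that one of the problems has an $O(n^{\delta k})$-time algorithm for a fixed admissible $k$. If $\delta k<1$, the algorithm cannot read its input. Otherwise $\alpha p>2\delta k\ge2$. Lemma 3.2 then counts $p$-cliques in time $O(n^2+n^{\delta k})\subseteq O(n^{\alpha p})$, contradicting Fact 2.1. ∎

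*Proof of Main Theorem 1.* First let the codomain be $\{0,\dots,c\}$, where we may assume $c\ge1$. Every $k\ge6c$ on which $\Phi$ is nontrivial is admissible. Both statements thus follow from Main Theorem 2 with $\delta_c:=\min\{\delta,1/(6c)\}$, because for $k<6c$ the time $O(n^{\delta_ck})$ is too short to read the input.

For an arbitrary finite codomain, choose integers $a>0$ and $b$ such that $\Psi:=a\Phi+b$ takes nonnegative integer values. If $\Phi$ is nontrivial, then so is the edge-monotone parameter $\Psi$, and both problems for $\Psi$ are #W[1]-hard. Each sum for $\Psi$ equals $a$ times the sum for $\Phi$ plus $b$ times the number of summands. That number is $\binom nk$ or the product of the class sizes, so hardness passes to $\Phi$. ∎

## 5 Hardness for Modular Counting

Lemma 3.2 uses no division, and Theorem 4.1 gives a weight that is invertible modulo $p$. This yields a modular version.

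**Corollary 5.1.** *Let $p$ be a prime, and let $\Phi$ be edge-monotone with values in $\{0,\dots,p-1\}$. Consider either problem with its output reduced modulo $p$.*

- *If $\Phi$ is nontrivial, then counting cliques modulo $p$ has a parameterized Turing reduction to the problem.*
- *Assume rETH. If $\Phi$ is nontrivial on $k$, then the problem, restricted to this $k$, has no $O(n^{\alpha k/(6p)})$-time algorithm that reads its whole input.*

*Proof.* For $k\ge3p$, let $q$ be the largest power of $p$ with $3q\le k$, so that $q>k/(3p)$. If $\Phi$ is nontrivial on $k$, Theorem 4.1 and Lemma 3.2 let us count $\ell$-cliques modulo $p$ for every $\ell\le q$. For the first statement, search for a $k\ge3p\ell$ on which $\Phi$ is nontrivial, and for a scaffold, as before.

For the second statement, put $\gamma:=\alpha k/(6p)$. Reading the input forces $\gamma\ge1$, so $k\ge3p$ and $\alpha q>2\gamma\ge2$. We could then count $q$-cliques modulo $p$ in time $O(n^2+n^\gamma)\subseteq O(n^{\alpha q})$, contradicting Fact 2.1. ∎

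Some restriction on the values is necessary, since all sums for $p\Phi$ vanish modulo $p$. The separate modular theorem of [DMW25] is stated with a constant that depends only on the codomain. Ours depends on $p$, and we do not claim a bound that is uniform in $p$.

## References

- [BDH15] A. Björklund, H. Dell, T. Husfeldt. The parity of set systems under random restrictions with applications to exponential time problems. ICALP 2015.
- [CDNW25] R. Curticapean, S. Döring, D. Neuen, J. Wang. Can you link up with treewidth? STACS 2025. arXiv:2410.02606.
- [CFK+15] M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.
- [CHKX06] J. Chen, X. Huang, I. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.* 72, 2006.
- [CL26] R. Curticapean, M. Liu. Counting small induced subgraphs: hardness of symmetry-based properties. IPEC 2026. arXiv:2606.31803.
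- [CN25] R. Curticapean, D. Neuen. Counting small induced subgraphs: hardness via Fourier analysis. SODA 2025. Full version: arXiv:2407.07051.
- [DK99] Y. Dodis, S. Khanna. Space-time tradeoffs for graph properties. ICALP 1999.
- [DMW24] S. Döring, D. Marx, P. Wellnitz. Counting small induced subgraphs with edge-monotone properties. STOC 2024. arXiv:2311.08988.
- [DMW25] S. Döring, D. Marx, P. Wellnitz. From graph properties to graph parameters: tight bounds for counting on small subgraphs. SODA 2025. arXiv:2407.06801.
- [DRSW22] J. Dörfler, M. Roth, J. Schmitt, P. Wellnitz. Counting induced subgraphs: an algebraic approach to #W[1]-hardness. *Algorithmica* 84, 2022. arXiv:1904.10479.
- [IPZ01] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
- [JM15] M. Jerrum, K. Meeks. The parameterised complexity of counting connected subgraphs and graph motifs. *J. Comput. Syst. Sci.* 81, 2015.
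- [RV76] R. Rivest, J. Vuillemin. On recognizing graph properties from adjacency matrices. *Theor. Comput. Sci.* 3, 1976.
- [WWWY15] V. Vassilevska Williams, J. Wang, R. Williams, H. Yu. Finding four-node subgraphs in triangle time. SODA 2015.

## A The Lower Bound for Counting Cliques

Both arguments below are known. See [CFK+15, Theorem 14.21] for the first and [WWWY15, BDH15] for the second.

*Proof of Fact 2.1.* By [IPZ01], ETH gives an $\varepsilon>0$ such that 3-colorability of $N$-vertex graphs cannot be decided in time $O(2^{\varepsilon N})$. Under rETH this extends to randomized algorithms. Choose $\alpha\in(0,1]$ with $3^\alpha<2^\varepsilon$, and fix $\ell\ge2/\alpha$.

Split an $N$-vertex graph into $\ell$ parts of size at most $\lceil N/\ell\rceil$. Build a new graph whose vertices are the proper 3-colorings of the single parts. Join two colorings of different parts if their union is proper. The new graph has $n=O(3^{N/\ell})$ vertices and takes time $3^{2N/\ell}N^{O(1)}$ to build. It has an $\ell$-clique exactly when the original graph is 3-colorable. Detecting $\ell$-cliques in time $O(n^{\alpha\ell})$ would therefore decide 3-colorability in time $3^{\alpha N}N^{O(1)}\subseteq O(2^{\varepsilon N})$, which is impossible.

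For the modular statement, we reduce detection to counting modulo $p$. Keep each vertex independently with probability $1/2$. If there is no $\ell$-clique, the count is zero. If $Q$ is an $\ell$-clique, fix the random choices outside $Q$. The number of surviving $\ell$-cliques is then a multilinear polynomial in the $\ell$ indicator variables of $Q$, and their product has coefficient $1$. This polynomial is nonzero modulo $p$ at some point of $\{0,1\}^\ell$. Hence the count is nonzero modulo $p$ with probability at least $2^{-\ell}$, and $O(2^\ell)$ repetitions detect a clique with bounded error. ∎
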